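# Expansion of a Bloch-oscillating Fermi cloud: a $t^{1/5}$ law from the full nonlinear Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analytic treatments of the Boltzmann equation in a tilted lattice rely on linearization, on a few momentum modes, or on local equilibrium. They predict that an interacting cloud expands as $t^{1/3}$. We analyze the full fermionic equation in dimensions $d\ge2$, with the force along the lattice diagonal, and make none of these approximations. We prove that the radius of every cloud that becomes and remains dilute lies between two multiples of $t^{1/5}$ at long times. We also prove that broad, dilute initial states remain dilute, however far they are from local equilibrium. Some density restriction is necessary, because band-insulating slabs are stationary. The main tool is a nonlinear Nash inequality for the entropy produced in one Bloch period. For the homogeneous system, we obtain exponential damping of Bloch oscillations at every entropy and field strength.

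## I. Introduction

Weakly interacting fermions in an optical lattice form a nearly isolated system whose transport is well described by a Boltzmann equation [1]. In a tilted lattice, a single atom performs Bloch oscillations and stays localized. A cloud can spread only through collisions, which become rarer as it thins out. Its long-time dynamics is therefore a nonlinear problem.

Mandt, Rapp and Rosch [2] found a radius $R\sim t^{1/3}$ while Bloch oscillations are overdamped. They noted that an expanding cloud eventually leaves this regime, and they left the final stage open. Mandt [3] addressed it by linearizing around maximal entropy and keeping four modes. After further truncations, he obtained a stroboscopic diffusion equation, $\dot n\propto\partial_x(n\,\partial_xn)$, and again $R\sim t^{1/3}$.

Later work points to slower motion. Small density modulations in a tilted lattice relax with dynamical exponent four. This has been measured [4], attributed to emergent dipole conservation [5], and obtained from kinetic theory [6]. For a classical dipole-conserving lattice gas, Han, Lake and Ro [7] derived a nonlinear fourth-order equation by a gradient expansion, and found $R\sim t^{1/5}$ by scaling and simulation. Similarity solutions of that equation, and its derivation from rate equations, are studied in Refs. [8,9]. The exponent $1/5$ is thus known for an effective model. These works do not decide how a Boltzmann gas expands into vacuum, where local equilibrium cannot be assumed.

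Here we prove that, in the dilute regime, the Boltzmann equation of Ref. [3] obeys

$$R(t)\asymp\left(\frac{\mathcal N\,U^2J^3\,t}{F^4}\right)^{1/5}\tag{1}$$

at long times. Here $J$ is the hopping, $U$ the interaction, $F$ the force and $\mathcal N$ the column density. The symbol $\asymp$ denotes upper and lower bounds with constant factors. To our knowledge, this is the first proof of a sharp expansion law for this equation.

Section II specifies the model, and Sec. III reduces the entropy production of a Bloch period to a static functional. Section IV treats the homogeneous system. The main result, Theorem 2, is stated and derived in Sec. V. The appendices supply the supporting estimates.

## II. The Boltzmann equation at arbitrary entropy

We adopt the setting of Ref. [3]: a spin-balanced Fermi gas on a cubic lattice, a constant force $F\mathbf 1$ with $\mathbf 1=(1,\dots,1)$, and translation invariance perpendicular to the force. We take $d\ge2$. Time is measured in units of $1/F$, and the position variable is $x=F\sum_lr^l/(4dJ)$. The kinetic energy and the velocity become

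$$\varepsilon(k)=-\frac1{2d}\sum_l\cos k^l,\qquad u(k)=\frac1{2d}\sum_l\sin k^l .$$

Both take values in $[-\frac12,\frac12]$. Superscripts label components and subscripts label particles. The measure $dk$ on the Brillouin zone $\mathbb T^d$ has total mass one.

With $\bar f=1-f$ and $f_i=f(x,k_i,t)$, the equation reads

$$(\partial_t+u\,\partial_x+\mathbf 1\cdot\nabla_k)f_0=\Gamma\int dk_1dk_2\,\delta(\Omega)\,(B-A),\tag{2}$$

$$A=f_0f_1\bar f_2\bar f_3,\qquad B=\bar f_0\bar f_1f_2f_3,\qquad\Omega=\varepsilon_0+\varepsilon_1-\varepsilon_2-\varepsilon_3 .$$

Here $k_3=k_0+k_1-k_2$ modulo $2\pi$, so Umklapp processes are included. The coupling is $\Gamma=\pi U^2/(2dJF)$. The collision measure $d\sigma=\delta(\Omega)\,dk_0dk_1dk_2$ is taken on the smooth part of $\{\Omega=0\}$.

The density, particle number, radius and entropy are

$$n=\int f\,dk,\qquad N=\int n\,dx,\qquad R=\frac1N\int|x|\,n\,dx,$$

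$$S=-\int(f\ln f+\bar f\ln\bar f)\,dx\,dk .$$

Appendix A shows that every initial state with $0\le f\le1$ and finite $N$ and $R$ has a unique global solution. This solution conserves $N$ and satisfies $0\le f\le1$.

Without collisions, a particle keeps the label

$$p=(y,\kappa)=\big(x-\varepsilon(k),\;k-t\mathbf 1\big),$$

which we call its orbit. We have $dp=dx\,dk$, and $y$ is the center of the Bloch oscillation. In every collision,

$$y_0+y_1=y_2+y_3,\qquad|y_i-x|\le\tfrac12 .\tag{3}$$

Below, $c$ and $C$ denote positive constants that may change from line to line.

## III. Entropy production in one Bloch period

Consider one period, say $0\le t\le2\pi$, and write $d\Sigma=dt\,dx\,d\sigma$. Appendix A gives the $H$ theorem

$$S(2\pi)-S(0)\ge\Gamma P,\qquad P=\int(\sqrt A-\sqrt B)^2\,d\Sigma .\tag{4}$$

It also shows that the collision frequency $\lambda(k_0)=\int\delta(\Omega)\,dk_1dk_2$ obeys

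$$\int_0^{2\pi}\lambda(\kappa+t\mathbf 1)\,dt\le C .\tag{5}$$

Let $\mathcal D$ be the integral $P$ evaluated with every orbit occupation held at its initial value $f(p,0)$. It is a functional of a single state. The error of this replacement is measured by

$$\zeta(p)=\sup_{t}\Big|\sqrt{f(p,t)}-\sqrt{f(p,0)}\Big|+\sup_{t}\Big|\sqrt{\bar f(p,t)}-\sqrt{\bar f(p,0)}\Big| .$$

**Lemma 1.** *With $C$ depending only on $d$,*

$$\int\zeta^2dp\le C\,\Gamma(1+\Gamma)P,\qquad\mathcal D\le C(1+\Gamma)^2P .\tag{6}$$

*Proof.* Along one orbit, let $\omega(t)=\int\delta(\Omega)(\sqrt A-\sqrt B)^2dk_1dk_2$ and $a=\Gamma\int\omega\,dt$. We have $A\le f_0$ and

$$|A-B|\le(\sqrt A-\sqrt B)^2+2\sqrt A\,|\sqrt A-\sqrt B| .$$

Hence $|\dot f|\le\Gamma\omega+2\Gamma\sqrt{f\lambda\omega}$. If $a=0$, then $f$ is constant. Otherwise

$$\Big|\frac d{dt}\sqrt{f+a}\Big|\le\frac{\Gamma\omega}{2\sqrt a}+\Gamma\sqrt{\lambda\omega}.$$

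By (5), $\sqrt f$ changes by at most $C\sqrt{(1+\Gamma)a}$. The same holds for $\sqrt{\bar f}$, because $B\le\bar f_0$. Since $\int a\,dp=\Gamma P$, the first bound follows.

Holding the occupations fixed changes each of $\sqrt A$ and $\sqrt B$ by at most $\sum_i\zeta(p_i)$. The triangle inequality and (5) give $\sqrt{\mathcal D}\le\sqrt P+C\|\zeta\|_2$. ∎

## IV. Damping of Bloch oscillations

Eckstein and Werner [10] observed numerically that interactions damp Bloch oscillations in the Hubbard model. Reference [3] described this by a damped oscillator near maximal entropy. Lemma 1, with the spatial integrals omitted, gives damping without a restriction on the entropy.

**Theorem 1.** *For every $\Gamma>0$, every homogeneous solution of density $0<n<1$ satisfies*

$$\|f(t)-n\|_2^2\le C\exp\left[-c\,n^3(1-n)^3\frac{\Gamma\,t}{(1+\Gamma)^2}\right],\tag{7}$$

*where $c$ and $C$ depend only on $d$.*

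*Proof.* For four given orbits with $\kappa_0+\kappa_1=\kappa_2+\kappa_3$, the energy mismatch is $\Omega=Z\cos(t-t_0)$, with $0<Z\le2$ almost everywhere. The quadruple is resonant twice per period, and $\int\delta(\Omega)\,dt=2/Z\ge1$. Since $\sqrt A+\sqrt B\le1$,

$$\mathcal D\ge\int(A-B)^2d\kappa_0d\kappa_1d\kappa_2\ge\Big\|\int(A-B)\,d\kappa_1d\kappa_2\Big\|_2^2 .$$

Now $A-B=f_0f_1(1-f_2-f_3)-f_2f_3(1-f_0-f_1)$. For $m\ne0$, the $m$th Fourier coefficient of the inner integral is therefore $[n(1-n)+|\hat f_m|^2]\hat f_m$. It follows that $\mathcal D\ge n^2(1-n)^2\|f-n\|_2^2$.

The entropy deficit $H=S[n]-S[f]\le\ln2$ obeys the standard bounds

$$2\|f-n\|_2^2\le H\le\frac{\|f-n\|_2^2}{n(1-n)} .$$

By (4) and (6), each period removes at least the fraction $c\,n^3(1-n)^3\Gamma/(1+\Gamma)^2$ of $H$. As $H$ is nonincreasing, (7) follows. ∎

At fixed filling, the physical scattering rate is $\tau^{-1}\propto F\Gamma$. The rate in (7) scales as $\tau^{-1}$ for $F\tau\gg1$ and as $F^2\tau$ for $F\tau\ll1$. These are the two scalings found in Ref. [3].

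## V. A finite cloud in a tilted lattice

We call a state *dilute* if $\int_a^{a+1}n\,dx\le n_c$ for every $a$. The constant $n_c>0$ depends only on $d$ and is fixed after Lemma 3.

**Theorem 2.** *Fix $\Gamma_0,N_0>0$. Consider a solution of (2) with $0<\Gamma\le\Gamma_0$, $N_0\le N<\infty$ and $R(0)<\infty$.*

*(a) If the solution is dilute at all sufficiently late times, then for all sufficiently large $t$,*

$$c\,(\Gamma Nt)^{1/5}\le R(t)\le C\,(\Gamma Nt)^{1/5},\qquad\Big|\frac{S(t)}N-\frac15\ln\frac{\Gamma t}{N^4}\Big|\le C .\tag{8}$$

*The constants depend only on $d$, $\Gamma_0$ and $N_0$.*

*(b) For every $N$ and $b>0$ there is an $R_*$ with the following property. Suppose that $R(0)\le R_0$ and $f(0)\le bN/R_0$ for some $R_0\ge R_*$. Then the solution is dilute at all times, and*

$$c_b\,(R_0^5+\Gamma Nt)^{1/5}\le R(t)\le C_b\,(R_0^5+\Gamma Nt)^{1/5}\quad\text{for all }t\ge0,\tag{9}$$

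*where the constants also depend on $b$.*

Part (a) covers every cloud whose peak density tends to zero, and every initial state with $N\le n_c$. Part (b) covers any bounded initial profile once it is stretched far enough at fixed $N$. Neither part requires smoothness or closeness to local equilibrium. Restoring units in (8) gives (1). In the rest of this section, constants may depend on $d$, $\Gamma_0$ and $N_0$.

### A. The physical picture

By (3), each distribution $f=(1+e^{\alpha+\beta y})^{-1}$ is stationary. It has a density gradient but no current, so the current cannot be $-D\,\partial_xn$ with $D>0$. These states carry a static kinetic energy profile. That profile is lost in the stroboscopic equation of Ref. [3], where the kinetic energy is treated as purely oscillatory.

At low density, transport is instead driven by the curvature of $\ln n$, at a pair collision rate proportional to $\Gamma n^2$. This suggests the equation of Ref. [7],

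$$\dot n\propto-\Gamma\,\partial_x^2\big(n^2\,\partial_x^2\ln n\big).\tag{10}$$

With $n\sim N/R$, it gives $R^5\sim\Gamma Nt$ and $\mathcal D\sim n^5/N^3$. We will not use (10). We prove the last relation as an inequality for all dilute states.

The density restriction cannot simply be dropped. Let $f=1$ on an interval of $y$ of length at least one, and $f=0$ elsewhere. At each $x$, this is a Fermi sea or an inverted Fermi sea. Thus $A=B=0$, and the cloud never moves.

### B. Derivation of a Nash inequality

Bounding a density by a dissipation is Nash's method [11], which has been applied to linear kinetic equations in Ref. [12]. Our version has to be nonlinear, and it has to allow for vacuum.

For a state $f(p)$, define

$$G=\sqrt{\frac f{\max(\bar f,\frac12)}},\qquad m_j=\int_{j\le y<j+1}G^2\,dp,\qquad m_*=\max_jm_j .$$

Since $f\le G^2\le2f$, the number $m_j$ is the mass of cell $j$ up to a factor of two. Let $e_j$ be the mass in cell $j$ carried by orbits with $f>8m_*$.

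**Lemma 2.** *Every dilute state with $N_0\le N<\infty$ satisfies*

$$m_*^5\le CN^3\mathcal D,\qquad\sum_je_j^3\le C\mathcal D .\tag{11}$$

The proof rests on a local statement, proved in Appendix C. Call cell $i$ *dominant* if $m_{i+l}\le2(1+|l|)^3m_i$ for all integers $l$.

**Lemma 3.** *There is an $L\ge2$, depending only on $d$, with the following property. Let $\mathcal D_i$ be the contribution of $|x-i|\le L$ to $\mathcal D$. Suppose that cell $i$ is dominant, $0<m_i\le1/L$ and $\mathcal D_i\le m_i^3/L$. Then some $M=\alpha e^{\beta y}>0$ satisfies $m_i/2\le M^2\le2m_i$ on $|y-i|<3$, and*

$$\int_{|y-i|<3}(G-M)^2dp\le L\,\mathcal D_i/m_i .\tag{12}$$

We set $n_c=1/(4L)$, so that dilute states have $m_*\le1/L$.

*Proof of Lemma 2.* Note that $\sum_i\mathcal D_i\le C\mathcal D$. The $L^2$ norms of $M$ on consecutive cells form a geometric sequence. Wherever Lemma 3 applies, we therefore have

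$$\big|m_i-\sqrt{m_{i-1}m_{i+1}}\big|\le C\sqrt{\mathcal D_i}.\tag{13}$$

For the first bound we may assume $\mathcal D\le\delta m_*^3$ with a small constant $\delta$, since otherwise $m_*^5\le\mathcal D/\delta$. Shift the labels so that $m_0=m_*$. Let $r$ be the first positive index with $m_r<m_*/2$. Then $r\le4N/m_*$.

Lemma 3 applies to the cells $0\le j<r$. By (13), the slopes $s_j=\ln(m_j/m_{j-1})$ obey $|s_{j+1}-s_j|\le C\sqrt{\mathcal D_j}/m_*$. Since $s_0\ge0$, summing twice and using the Cauchy–Schwarz inequality gives

$$\ln2\le Cr^{3/2}\sqrt{\mathcal D}/m_* .$$

Inserting $r\le4N/m_*$ proves the first bound.

For the second bound, fix $j$ and choose $i$ to maximize $m_i(1+|i-j|)^{-3}$. This cell is dominant. With $r=|i-j|$ we have $e_j\le m_j\le m_i(1+r)^{-3}$. We claim that

$$e_j\le C\,\mathcal D_i^{1/3}/(1+r).\tag{14}$$

If $\mathcal D_i>m_i^3/L$, this is immediate. Otherwise Lemma 3 applies and $\mathcal D_i\le1$. There are then two cases.

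- If $r=0$, we use $G-M\ge G/2$ on the set $f>8m_*$. Equation (12) gives $e_j\le C\mathcal D_i/m_i\le C\mathcal D_i^{1/3}$.
- If $r\ge1$, maximality gives $m_{i-1}m_{i+1}\le m_i^2[1-(1+r)^{-2}]^3$. Equation (13) then gives $m_i\le C(1+r)^2\sqrt{\mathcal D_i}$.

This proves (14). Hence $e_j^3\le C\sum_i\mathcal D_i(1+|i-j|)^{-3}$, and we sum over $j$. ∎

### C. The scaling law

*Proof of Theorem 2.* We compare the cloud with a reference profile of width

$$\ell(t)=(\ell_0^5+\Gamma Nt)^{1/5},\qquad\ell_0\ge\max(N,\ell_*),$$

where $\ell_*$ is a large constant. Define

$$V_\ell=\frac1N\int\sqrt{1+y^2/\ell^2}\;f\,dp,\qquad\mathcal H=V_\ell-\frac SN+\ln\frac\ell N+3 .$$

Up to a bounded term, $\mathcal H$ is a relative entropy per particle. We show that it controls the radius and that it stays bounded.

*Step 1: what $\mathcal H$ controls.* Let $E$ be a set of orbits with measure $0<|E|\le\ell$ and mass $N_E$. Put

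$$q=\tfrac12\sqrt{1+y^2/\ell^2}-1_E\ln(\ell/|E|),$$

so that $\int e^{-q}dp\le5\ell$. We combine $S\le N-\int f\ln f$ with the Gibbs inequality $\int f\ln f\ge-\int qf+N\ln(N/\int e^{-q})$. This yields

$$\mathcal H\ge\frac{V_\ell}2+\frac{N_E}N\ln\frac\ell{|E|}.\tag{15}$$

If $\mathcal H\le K$, then $V_\ell\le2K$. Moreover, no $y$ interval of length $\ell e^{-2K}$ holds more than half the mass. Therefore

$$\tfrac14e^{-2K}\ell-\tfrac12\le R\le2K\ell+\tfrac12 .\tag{16}$$

*Step 2: an upper bound on $\mathcal H$.* Consider a period that starts in a dilute state. With $\ell$ taken at its start, put

$$\theta=\Gamma N/\ell^5,\qquad w=P\ell^5/N^2 .$$

Then $\theta\le\Gamma_0\ell_*^{-4}$ is small, and the entropy per particle increases by at least $\theta w$. Lemmas 1 and 2 give $m_*\le CNw^{1/5}/\ell$.

Split $\sum_je_j$ at $|y|=Y=\ell^2/N$. Hölder's inequality inside and Markov's inequality outside give

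$$\sum_je_j\le CY^{2/3}P^{1/3}+\frac{N\ell V_\ell}Y=C\Big(\frac w\ell\Big)^{1/3}+\frac{N^2V_\ell}\ell .$$

Using $S\ge-\int f\ln f$ and $f\le1$, we obtain

$$\mathcal H\le V_\ell+3+\frac{8m_*\ell}N+\frac{\ln(\ell/N)}N\sum_je_j\le C(1+V_\ell+w).\tag{17}$$

*Step 3: transport in one period.* Let $\phi=\sqrt{\ell^2+y^2}$ at fixed $\ell$. Denoting the change over the period by $\Delta$, we have

$$\Delta\!\int\phi f\,dp=\frac\Gamma4\int(\phi_0+\phi_1-\phi_2-\phi_3)(B-A)\,d\Sigma .$$

Expand the bracket about $x$. By (3), the constant and linear terms cancel, so it is bounded by $C\phi''(x)$. The function $\phi''$ varies by a bounded factor over unit distances. The Cauchy–Schwarz inequality, the bound $A+B\le\sum_if_i^2$ and (5) give

$$\Big|\Delta\!\int\phi f\,dp\Big|\le C\Gamma\sqrt P\left[\int\phi''(y)^2\sup_tf(p,t)^2\,dp\right]^{1/2}.\tag{18}$$

Let $f^{\rm ex}$ be the initial $f$ restricted to the set $f>8m_*$. From $f(p,t)\le\min(1,\,16m_*+2f^{\rm ex}+2\zeta^2)$ we get $f(p,t)^2\le C(m_*^2+f^{\rm ex}+\zeta^2)$. We also have $\int\phi''^2dy\le C/\ell$, $\int\phi''^3dy\le C/\ell^2$ and $\phi''\le1/\ell$. By Hölder's inequality, (6) and (11), the square bracket in (18) is at most

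$$C\big(m_*^2\,\ell^{-1}+P^{1/3}\ell^{-4/3}+P\,\ell^{-2}\big).$$

For large $\ell_*$, it follows that

$$|\Delta V_\ell|\le C\theta\big(w^{7/10}+w^{2/3}+\ell^{-2}w\big)\le\theta\,(C+w/2).\tag{19}$$

The same bound holds for $V_{\ell'}$ with any fixed $\ell'\ge\ell$.

*Step 4: iteration.* During the period, the reference width grows to $\ell'=\ell(1+2\pi\theta)^{1/5}$. At fixed $f$ we have $\ell\,\partial_\ell V_\ell\le-(V_\ell-1)$. This growth therefore lowers $V$ by at least $c\theta(V_\ell-1)$, and it raises $\ln\ell$ by at most $C\theta$. Adding (19) and the entropy increase, and then using (17), gives

$$\Delta\mathcal H\le\theta\,(C-cV_\ell-cw)\le-c\,\theta\,(\mathcal H-K_*)\tag{20}$$

for a constant $K_*$.

For part (a), start the clock after the solution has become dilute. The sum of $\theta$ over successive periods diverges, so (20) gives $\limsup\mathcal H\le K_*$ at stroboscopic times. Equations (15) and (16) yield (8) at those times. In between, $|\dot R|\le\frac12$ and $S$ is monotone.

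For part (b), take $\ell_0=R_0$. Initially $\mathcal H\le6+\ln b$. Put $K=\max(K_*,6+\ln b)$, and suppose that $\mathcal H\le K$ at the start of a period. By (15), a $y$ interval of length nine holds mass at most $NK/\ln(R_0/9)$. This is less than $n_c$ if $R_*$ is large. Collisions conserve mass locally and $|u|\le\frac12$, so the solution is dilute throughout the period. Equation (20) then gives $\mathcal H\le K$ at its end. Induction and (16) prove (9). ∎

Equation (15) also shows that $R$ describes the bulk of the cloud. No fixed fraction of the atoms can stay within a distance $o(t^{1/5})$ or run ahead of this scale.

Even a cloud that keeps a dense core cannot follow $t^{1/3}$. For any fixed solution, the square bracket in (18) is at most $C(N+P)/\ell^2$. Equation (15) with $\ell=t$ gives $S(t)=O(\ln t)$, so $\sum P=O(\ln t)$. Summing (18) gives $R(t)=O(\ell+\sqrt{t\ln t}/\ell)$ for every $\ell\ge1$. Hence $R(t)=O((t\ln t)^{1/4})$.

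The $t^{1/3}$ law of Ref. [2] can therefore describe only an intermediate stage. It does not continue indefinitely into the underdamped regime, as Ref. [3] had suggested. For coherent bosons, exponents near $0.19$ and $1/4$ have been reported [13,14]. Those results concern the Gross–Pitaevskii equation, to which our theorem does not apply.

## VI. Summary

We have bounded the entropy production of a Bloch period for the untruncated fermionic Boltzmann equation. In a homogeneous system, this gives exponential damping from every initial state. For a dilute cloud, it gives $R\asymp(\Gamma Nt)^{1/5}$ and an entropy that grows as $(N/5)\ln t$.

The results concern Eq. (2), which, as in Ref. [3], contains no Hartree force. The constant $L$ comes from a compactness argument and is not explicit. Our sufficient width $R_*$ grows exponentially with $N$. We have not proved convergence to a similarity profile of (10), nor determined which dense clouds eventually melt. These questions remain open, as do other force directions and Bose statistics.

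## Appendix A: Collision frequency, existence and the $H$ theorem

The arguments here adapt standard ones for fermionic kinetic equations [15] and lattice collision integrals [16].

The function $2d\,\Omega$ is a sum of $d$ terms, one for each component. Let $\varphi(s,k_0^l)$ be the characteristic function of one term, averaged over $k_1^l$ and $k_2^l$. Up to a phase, it is a triple convolution in $k_0^l$ whose Fourier coefficients have modulus $|J_m(s)|^3$.

We use $\sum_mJ_m^2=1$ and the bound $|J_m(s)|\le|s|^{-1/3}$ [17]. The function $a(k)^2=\int|\varphi(s,k)|^2ds$ then satisfies

$$\int a^2dk=\int ds\sum_mJ_m(s)^6<\infty .$$

Smoothing the delta function by a Gaussian and applying Fatou's lemma gives $\lambda(k)\le Ca(k^1)a(k^2)$. This proves (5). It also shows that $\int_I\lambda(\kappa+t\mathbf 1)\,dt\to0$ uniformly as $|I|\to0$.

To construct solutions, truncate $f$ to $[0,1]$ inside $A$ and $B$, and integrate (2) along orbits. On a sufficiently short time interval, independent of the data, the resulting map is a contraction in the norm

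$$\|f\|_\infty+\int(1+|y|)\sup_t|f(p,t)|\,dp .$$

The loss term vanishes for $f_0\le0$ and the gain term for $f_0\ge1$. Thus $0\le f\le1$, and iteration gives a unique global solution. The symmetry of $\sigma$ gives local mass conservation.

For the $H$ theorem, use the regularized entropy density with $s_\delta(0)=0$ and $s_\delta'=\ln[(\bar f+\delta)/(f+\delta)]$. Its production is

$$\frac\Gamma4\int(A-B)\ln(A_\delta/B_\delta)\,d\Sigma,$$

where $\delta$ is added to every factor of $A$ and $B$. The negative part of the integrand is at most $|A_\delta-B_\delta-A+B|\le C\delta\sum_if_i$, whose integral vanishes with $\delta$. Fatou's lemma and $(A-B)\ln(A/B)\ge4(\sqrt A-\sqrt B)^2$ give (4), on any time interval. The homogeneous case is identical.

## Appendix B: Properties of the collision measure

For a function $a(p)$ we write $a_i=a(p_i)$. Its *slice* at $(x,t)$ is the function $k\mapsto a(x-\varepsilon(k),k-t\mathbf 1)$. Time is taken modulo $2\pi$. A collision is *regular* if its four velocities $u_i$ are distinct.

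**B1. Pair marginals.** *Almost every collision is regular. If $\chi$ is smooth with compact support in the regular set and $i\ne j$, then*

$$\int\chi\,a_ib_j\,d\Sigma=\iint K(p,p')\,a(p)\,b(p')\,dp\,dp'$$

*with $K$ continuous and compactly supported.*

Let $m,n$ be the other two indices. The map $(x,t,k_i,k_j)\mapsto(p_i,p_j)$ has Jacobian $|u_i-u_j|$. The derivative of $\Omega$ along $\mathbf 1$ in the remaining free momentum is $\pm(u_m-u_n)$. The projection to $(p_i,p_j)$ is thus a submersion on the regular set, which gives $K$.

The set $\nabla\varepsilon(k_m)=\nabla\varepsilon(k_n)$ has codimension $d\ge2$, so it is $\sigma$-null. The marginal of $(k_i,k_j)$ is therefore absolutely continuous, and $u_i\ne u_j$ almost everywhere.

We use three consequences. These integrals converge along weakly convergent sequences in $L^2$. They are bounded by $C\|a\|_1\|b\|_1$. Finally, $\int K(p,p')b(p')\,dp'\to0$ uniformly if $b\rightharpoonup0$.

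**B2. Velocity averages.** *If $a\rightharpoonup0$ in $L^2$ with support in a fixed bounded set, its slices satisfy*

$$\int\|a\|^2_{H^{-1/2}(\mathbb T^d)}\,dx\,dt\to0 .$$

This is an instance of velocity averaging [18]. High Fourier modes in $k$ contribute uniformly little, so it suffices to treat one mode $m$. Its Fourier transform in $x$ is

$$(T_\xi\hat a)(t)=\int e^{-im\cdot(\kappa+t\mathbf 1)-i\xi\varepsilon(\kappa+t\mathbf 1)}\,\hat a(\xi,\kappa)\,d\kappa .$$

This is uniformly bounded and tends to zero pointwise, which handles bounded $\xi$. The kernel of $T_\xi T_\xi^*$ has modulus $|J_0(\xi\sin[(t-t')/2]/d)|^d$. Hence $\|T_\xi\|\to0$ as $|\xi|\to\infty$, which handles the rest.

**B3. Smoothing.** *For a permutation $(i,j,m,n)$ of $(0,1,2,3)$, define*

$$\mathcal K_{ij;n}=\sum_l(\sin k_i^l-\sin k_n^l)(\sin k_j^l-\sin k_n^l)\prod_{l'\ne l}\cos k_n^{l'} .$$

*If $\mathcal K_{ij;n}\ne0$ on the support of a smooth cutoff $\chi$, then functions on $\mathbb T^d$ satisfy*

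$$\Big|\int\chi\,a(k_i)\,b(k_j)\,g(k_m)\,d\sigma\Big|\le C\|a\|_2\|b\|_{H^{-1/2}}\|g\|_1 .$$

We use the standard theorem on generalized Radon transforms [19]. An operator with smoothly cut-off kernel $\delta(\Omega(k,k'))$ maps $L^2$ to $H^{(d-1)/2}$ if the rotational curvature

$$\det\begin{pmatrix}0&\nabla_{k'}\Omega^T\\\nabla_k\Omega&\nabla_k\nabla_{k'}\Omega\end{pmatrix}$$

does not vanish on its support. The bound is uniform over compact smooth families. At fixed $k_m$, with $(k,k')=(k_i,k_j)$, this determinant is a nonzero constant times $\mathcal K_{ij;n}$. Integration over $k_m$ gives the claim.

**B4. Collision invariants.** *Let $r>1$ and let $a(p)$ be real and locally square integrable. If $a\ge0$ and $a_0a_1=a_2a_3$ for almost all collisions with $|x|<r$, then $a=\alpha e^{\beta y}$ on $|y|<r-\frac12$. If instead $a_0+a_1=a_2+a_3$, then $a=\alpha+\beta y$ there.*

Additive invariants on a slice were classified by Spohn [20]. We treat both cases by Boltzmann's differentiation method, in the spirit of Ref. [21].

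Take a nonzero slice in the multiplicative case. By the coarea formula, $a(k)a(k')$ is almost everywhere a function of total momentum and total energy. Put $s^l=\sin k^l$. For $j\neq l$, the vector field

$$X=(s^j-s'^j)(\partial_l-\partial_l')-(s^l-s'^l)(\partial_j-\partial_j')$$

is divergence-free and preserves both quantities. Hence $X[a(k)a(k')]=0$ as a distribution.

The functions $a$, $as^l$ and $as^j$ are linearly independent. We can therefore test in $k'$ with a smooth $\varphi$ such that $\int\varphi a=\int\varphi as^l=0$ and $\int\varphi as^j=1$. The result is

$$\partial_la=(c_0+c_1s^l+c_2s^j)\,a .$$

Such an equation holds for every $l$, so $a$ is smooth and positive. Periodicity in $k^l$ forces $c_0=c_2=0$. Inserting this into $X[a(k)a(k')]=0$ shows that $c_1$ is independent of $l$. Thus $\ln a$ is affine in $\varepsilon$.

In the additive case, test $X[a(k)+a(k')]=0$ with $\int\varphi=\int\varphi s^l=0$ and $\int\varphi s^j=1$. The same steps show that $a$ is affine in $\varepsilon$.

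In both cases, $a(y,\kappa)$ depends on $\kappa$ only through $\varepsilon(\kappa+t\mathbf 1)$, for almost every $t$ and $|y|<r-\frac12$. The values of $\varepsilon$ at times $t$ and $t+\pi/2$ are the coordinates of a sum of $d$ independent, uniformly oriented planar vectors of equal length. Their joint law is equivalent to Lebesgue measure on a disk. A function on a disk that depends on the first coordinate alone, and also on the second alone, is constant. Thus $a=a(y)$. The slice result now gives the stated form on overlapping unit intervals, and hence throughout.

**B5. Collisions on either side.** *Every orbit $p_0$ takes part in a regular collision with $\mathcal K_{03;1}\ne0$ and $y_1,y_2,y_3<y_0$. The same holds with $y_1,y_2,y_3>y_0$.*

Choose a time at which no $\sin k_0^l$ or $\cos k_0^l$ vanishes. With unit vectors $\hat e_1,\hat e_2$, put

$$k_2=k_0+a\hat e_1,\qquad k_3=k_0+b\hat e_2,\qquad k_1=k_0+a\hat e_1+b\hat e_2 .$$

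Then $\Omega=0$. For $0<|b|\ll|a|\ll1$, the four velocities are distinct. The signs of $a$ and $b$ can be chosen to raise, or to lower, all three energies. Finally,

$$\mathcal K_{03;1}=(\sin k_0^1-\sin k_1^1)^2\prod_{l\ne1}\cos k_1^l\ne0 .$$

## Appendix C: Proof of Lemma 3

We argue by contradiction and compactness, as Guo did for linearized collision operators [22]. Here no closeness to equilibrium is available at the outset, so we must first exclude concentration.

Suppose that the lemma fails for a sequence $L\to\infty$. Translate so that $i=0$, and write $m=m_0$. Along the sequence,

$$m\to0,\qquad\mathcal D_0/m^3\to0 .$$

By dominance, a subsequence satisfies $G/\sqrt m\rightharpoonup G^\infty$ locally in $L^2$. We pass to further subsequences without comment.

Write $D(x,t)=\int(\sqrt A-\sqrt B)^2d\sigma$. Both $f_0f_1-A$ and $2\sqrt{AB}$ are at most $\sqrt{f_0f_1}\,(f_2+f_3)$. Therefore

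$$f_0f_1\le(\sqrt A-\sqrt B)^2+2\sqrt{f_0f_1}\,(f_2+f_3).\tag{C1}$$

For a momentum cube $Q$, put $n_Q(x,t)=\int_Qf\,dk$. In Steps 1 and 2, integrals over $(x,t)$ run over $[-\frac12,\frac32]\times[0,2\pi]$. There $\int n\,dx\,dt\le Cm$ and $\int D\,dx\,dt\le\mathcal D_0$.

### Step 1: Little mass lies near the diagonals

The function $\rho(k)=\max_l|\sin(k^l-k^1)|$ is constant on orbits. We claim that, for small $\rho_0$,

$$\int_{0\le y<1,\;\rho\le\rho_0}f\,dp\le C\big(\rho_0\,m+\mathcal D_0^{1/3}\big).\tag{C2}$$

Take an orbit in the shell $r/2<\rho\le r$. Let $b=\sin(k^j-k^1)$ attain the maximum in $\rho$. Center a cube $Q$ of side $\gamma r$ at the point of this orbit with $k^1=\pi/2-b/8$. For a small constant $\gamma$, the numbers $c_l=\cos k^l$ satisfy, throughout $Q$,

$$|c_l|\le2r,\qquad|c_j|\ge r/3,\qquad\tfrac1{10}\le-c_1/c_j\le\tfrac16 .$$

We integrate (C1) over collisions with $k_{0,1}=k\pm q'\in Q$, $k_{2,3}=k\pm q$ and $\cos q^1\le0$, where $k\in Q$ is the midpoint. Energy conservation reads

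$$\cos q'^j-\cos q^j=-\sum_{l\ne j}\frac{c_l}{c_j}\,(\cos q'^l-\cos q^l).$$

If the $q^l$ with $l\ne1,j$ lie in a small fixed interval around zero, the right side lies in $[\frac1{20},\frac12]$. The equation can then be solved for $q^j$, and the delta function contributes at least $c/r$. The left side of (C1) thus integrates to at least $c\,n_Q^2/r$.

On the right side, use $2\sqrt{f_0f_1}\le f_0+f_1$ and consider the term $f_0f_2$. In these collisions, $\sin k^1_{0,1}\ge\frac34$ and $\sin k^1_{2,3}\le\frac14$. At fixed $k_0$ and $k_2$, we therefore have $|\partial\Omega/\partial k_1^1|\ge1/(4d)$, with at most two roots in $k_1^1$. The integral over $k_1\in Q$ is at most $Cr^{d-1}$. The other three terms are alike.

We obtain $c\,n_Q^2/r\le D+Cr^{d-1}n_Qn$, and hence

$$n_Q\le C\sqrt{rD}+Cr^dn .$$

An orbit that meets the concentric cube of half the size spends a time at least $cr$ in $Q$. A bounded number of such families of orbits covers the shell. After integration over $(x,t)$, the mass of cell $0$ in the shell is at most

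$$C\big(\sqrt{\mathcal D_0/r}+r^{d-1}m\big).$$

It is also at most $Cr^{d-1}\le Cr$, because $f\le1$. Sum over dyadic $r\le\rho_0$, using the first bound for $r>\mathcal D_0^{1/3}$ and the second otherwise. This proves (C2).

Cell $0$ has mass at least $m/2$. We can thus fix $\rho_0$ so that, eventually, its orbits with $\rho\ge\rho_0$ carry mass at least $m/4$.

### Step 2: The weak limit is nonzero

On each orbit with $\rho>0$, we construct a collision $k_0=k_1=k$, $k_{2,3}=k\pm q$ such that

$$\mathcal K_{01;2}\ne0,\qquad\mathcal K_{01;3}\ne0,\qquad\nabla\varepsilon(k_2)\ne\nabla\varepsilon(k_3).\tag{C3}$$

Start at $k^1=\pi/2$. Let $I=\{l:\cos k^l=0\}$, and choose $j\notin I$, which is possible because $\rho>0$. Set $q^l=\frac\pi2\sin k^l$ for $l\in I$ and $q^l=0$ otherwise. Both curvatures then equal $\pm|I|\prod_{l\notin I}\cos k^l\ne0$, and they stay nonzero under small perturbations.

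Perturb $q^1$ so that $z=\sum_{l\in I}\sin k^l\,(1-\cos q^l)\ne0$. Then move $k$ to $k+s\mathbf 1$. Energy conservation becomes

$$\cos(k^j+s)\,(1-\cos q^j)=z\sin s .$$

For small $s$ of the appropriate sign, this has a small solution $q^j\ne0$. Since $\sin k_2^j-\sin k_3^j=2\cos(k^j+s)\sin q^j\ne0$, we have (C3).

Integrate (C1) against a smooth bump around this collision. By the last condition in (C3) and the implicit function theorem, the left side is at least $c\,n_Q^2$ for a small cube $Q$ around the incoming momentum. Applying B3 on the right gives

$$n_Q^2\le CD+Cn^{3/2}\|\sqrt f\|_{H^{-1/2}} .$$

Taking square roots and using Hölder's inequality, we find

$$\frac1m\int n_Q\,dx\,dt\le C\frac{\sqrt{\mathcal D_0}}m+C\left(\int\big\|\sqrt{f/m}\big\|^2_{H^{-1/2}}\,dx\,dt\right)^{1/4}.$$

If $G^\infty=0$, then $0\le\sqrt f\le G$ implies $\sqrt{f/m}\rightharpoonup0$. By B2, the right side tends to zero. By compactness, finitely many such cubes suffice for every orbit with $\rho\ge\rho_0$ to spend a uniformly positive time in one of them. These orbits would then carry mass $o(m)$ in cell $0$, contrary to Step 1. Thus $G^\infty\ne0$.

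### Step 3: The weak limit is constant

If all four $f_i\le\frac12$, then $\sqrt A-\sqrt B=(G_0G_1-G_2G_3)\prod_i\sqrt{\bar f_i}$. Hence

$$|G_0G_1-G_2G_3|\le4\,|\sqrt A-\sqrt B| .\tag{C4}$$

If only $f_0$ exceeds $\frac12$, then $\sqrt{f_0}=G_0/\sqrt2$ and $\sqrt{\bar f_0}\le1/\sqrt2$. In that case (C4) still holds without the absolute value on the left.

Let $\chi$ be as in B1. On its support, $(G_0G_1-G_2G_3)/m$ is bounded in $L^2$, and the collisions with some $f_i>\frac12$ have measure $O(m)$. Together with (C4), this gives

$$\frac1m\int\chi\,(G_0G_1-G_2G_3)\,d\Sigma\to0 .$$

By B1, $G^\infty_0G^\infty_1=G^\infty_2G^\infty_3$ almost everywhere. By B4, $G^\infty$ is an exponential in $y$. Dominance allows only polynomial growth, so $G^\infty$ is a positive constant.

### Step 4: The quantitative estimate

Let $W=\{|y|<3\}$. Choose $M=\sqrt m\,\alpha e^{\beta y}$ to minimize $\|G-M\|_{L^2(W)}$, with $(\alpha,\beta)$ in a small closed neighborhood of $(G^\infty,0)$. By weak convergence, the minimizers tend to $(G^\infty,0)$ and are eventually interior.

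Write $G=M(1+h)$ on $W$, set $h=0$ outside $W$, and put $\eta=\|h\|_2$. Then $\eta$ is bounded, $h\rightharpoonup0$, and

$$\int M^2h\,dp=\int M^2h\,y\,dp=0 .\tag{C5}$$

Suppose that $\eta\le C\sqrt{\mathcal D_0}/m$ along a subsequence. Then $\eta\to0$, and the normalization of cell $0$ gives $G^\infty=1$. The conclusion of the lemma would hold for large $L$, contrary to assumption. We may therefore assume

$$\eta>0,\qquad\sqrt{\mathcal D_0}/m=o(\eta).\tag{C6}$$

For collisions inside $W$, Eq. (3) gives $M_0M_1=M_2M_3$. Thus

$$\mathcal E:=\frac{G_0G_1-G_2G_3}{M_0M_1}=h_0+h_1-h_2-h_3+h_0h_1-h_2h_3 .$$

By B1, $\|\mathcal E\|_2\le C\eta$ on compact sets of regular collisions. Let $g=h/\eta\rightharpoonup g^\infty$. The argument of Step 3 and (C6) give $\int\chi\,\mathcal E\,d\Sigma=o(\eta)$. The quadratic terms also contribute $o(\eta)$, by B1. Hence $g^\infty$ is an additive invariant for collisions inside $W$.

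By B4, $g^\infty$ is affine in $y$ on $|y|<2$. Suppose that this holds on $|y|<r$ with $r<3$. By B5, each orbit with $|y|=r$ has a regular collision whose other three orbits lie in $|y|<r$. Nearby collisions extend the affine form to a neighborhood of that orbit, and compactness extends it to a larger $r$. So $g^\infty$ is affine on all of $W$, and (C5) forces $g^\infty=0$.

Using B5 and compactness again, choose a smooth $\chi\ge0$ whose $p_0$ marginal is at least one on $W$. We take it compactly supported on regular collisions with $p_1,p_2,p_3\in W$ and $\mathcal K_{03;1}\ne0$. Then

$$\frac1{\eta^2}\int\chi\,\mathcal E\,h_0\,d\Sigma=\int\chi\big[g_0^2+g_0^2h_1+g_0(g_1-g_2-g_3)-g_0h_2g_3\big]d\Sigma .\tag{C7}$$

The first term on the right is at least one. The second and third tend to zero by B1.

In the last term, split $h_2$ at height $T$. The part with $|h|>T$ has $L^1$ norm at most $C/T$. By B1 and $2|g_0g_3|\le g_0^2+g_3^2$, it contributes at most $C/T$. By B3, the remaining part contributes at most

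$$CT\left(\int\|g\|^2_{H^{-1/2}}\,dx\,dt\right)^{1/2},$$

which tends to zero by B2. Letting $T\to\infty$ afterwards, we see that (C7) has lower limit at least one.

We now bound the left side of (C7) from above. Where $f_1,f_2,f_3\le\frac12$, we have

$$\mathcal E\,h_0\le C\,|h_0|\,|\sqrt A-\sqrt B|/m .$$

For $f_0\le\frac12$ this follows from (C4). For $f_0>\frac12$ it follows from the one-sided version, because $h_0>0$ there. These collisions contribute at most $C\sqrt{\mathcal D_0}/(m\eta)$, which tends to zero by (C6).

The set $\{f>\frac12\}\cap W$ has measure $O(m)$. By B1 and the Cauchy–Schwarz inequality, the remaining collisions contribute at most $C\sqrt m$.

The upper limit of (C7) is therefore at most zero. This contradiction proves Lemma 3. ∎
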